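\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\numberwithin{equation}{section}

\title{The Painlev\'e canard without blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rod that slips on a rough surface can be drawn into a point $P$ at which the rigid body equations give the contact force as $0/0$. If the coefficient of friction exceeds a critical value $\mu_C$, one special solution passes through $P$ with bounded force. Kristiansen and Hogan proved that this solution persists as a canard when the contact is made slightly compliant. Their proof uses two blowups, normal form transformations and the asymptotics of a third order linear equation.

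We give a short proof of their theorem. One explicit quadratic form increases along orbits before, during and after the passage near $P$. The canard is then found by shooting, and the same form shows that it separates lift-off from sticking. Apart from Fenichel's theorem, which is applied only away from $P$, the argument is elementary. It also improves the distance between the canard and the special solution to $\cO(\eps)$, where $\eps^{-2}$ is the contact stiffness.
\end{abstract}

\section{Introduction}\label{sec:intro}

Painlev\'e \cite{Painleve} discovered that rigid body mechanics with Coulomb friction can fail to determine the motion. For a rod slipping on a surface, with coefficient of friction $\mu$ above a threshold $\mu_P$, there are states with no continuation and states with several; see \cite{CV} for a survey. G\'enot and Brogliato \cite{GB} showed that a slipping rod can approach these states only through a singular point $P$. For $\mu$ above a second threshold $\mu_C$, a special solution $\gamma^s$ crosses $P$ with bounded contact force, in the manner of a \emph{canard} \cite{Benoit}.

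To decide what happens near $P$, one can replace the rigid contact by a stiff, damped spring. The result is a slow-fast system with two slow and two fast variables \cite{DY,HK}. Its critical manifold is an attracting focus before $P$ and a saddle after $P$, and Fenichel's theory \cite{Fenichel,Jones} does not apply at the transition. Nordmark, V\'arkonyi and Champneys \cite{NVC} studied the transition for general planar bodies by formal matched asymptotics. Kristiansen and Hogan \cite{KH} proved that, for the rod, $\gamma^s$ perturbs to a true canard. We know of no other proof of their theorem.

The proof in \cite{KH} blows up the singularity. In the scaling chart this leads to Langer's equation
\begin{equation}\label{eq:langer}
 Y'''=xY'+(1-\xi)Y,\qquad \xi\in(0,1),
\end{equation}
whose solutions are analysed with contour integrals. The hardest step is to show that the attracting slow manifold arrives in this chart close to the non-oscillatory solutions. The entry chart is elliptic rather than hyperbolic, so this step takes a sequence of normal form transformations, a second blowup and a purpose-built invariant manifold theorem.

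We avoid all of these steps. Our starting point is that every solution of \eqref{eq:langer} satisfies
\begin{equation}\label{eq:mammana}
 \frac{d}{dx}\Big(xY'^2+2(1-\xi)YY'-Y''^2\Big)=(3-2\xi)\,Y'^2\ge 0 .
\end{equation}
This is a classical identity for third order equations, usually attributed to Mammana \cite{Mammana} (see also \cite{Lazer}), applied to $Y'$. The set where the form is positive is a forward invariant cone, in which $Y'$ cannot vanish. For $x<0$ the cone surrounds the slow direction, and for $x>0$ it surrounds the unstable direction. So it connects the two sides of the singularity without any knowledge of the solutions.

Our contribution is a version of \eqref{eq:mammana} for the full nonlinear equations, valid on an interval that does not shrink with the compliance (Lemma~\ref{lem:Q}). The damping contributes a perfect square of the right sign on \emph{both} sides of $P$, and this square absorbs the nonlinear terms. Two other ingredients are borrowed. We shoot in the manner of Wa\.zewski \cite{Wazewski}, and we do so around a truncated expansion of the canard, of the kind used in \cite{NVC}.

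Section~\ref{sec:classic} sets up the problem, and Section~\ref{sec:main} states the theorem. The proof is in Section~\ref{sec:proof}, and Section~\ref{sec:discussion} contains a brief discussion. No result from \cite{KH} is used.

\section{The classical Painlev\'e problem}\label{sec:classic}

We use the dimensionless model of \cite{KH}. The tip of the rod has height $\bar y$ and horizontal velocity $v$, the rod has inclination $\theta$, and $F\ge0$ is the normal force. While $v>0$,
\begin{equation}\label{eq:rod}
 \ddot{\bar y}=b+pF,\qquad \dot\theta=\phi,\qquad \dot\phi=cF,\qquad \dot v=-\phi^2\cos\theta+q_+F,
\end{equation}
where, for an inertia parameter $\alpha>0$,
\begin{gather*}
 b=-1+\phi^2\sin\theta,\qquad c=\alpha(\mu\sin\theta-\cos\theta),\qquad p=1-c\cos\theta,\\
 q_\pm=\alpha\sin\theta\cos\theta\mp\mu(1+\alpha\sin^2\theta).
\end{gather*}
For $v<0$, the coefficient $q_-$ replaces $q_+$ in the last equation. The rod \emph{sticks} if it reaches $v=0$ at a point where both vector fields point towards $v=0$:
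\begin{equation}\label{eq:stick}
 -\phi^2\cos\theta+q_+F<0<-\phi^2\cos\theta+q_-F .
\end{equation}

We assume throughout that
\[
 \mu>\mu_C=\frac4\alpha\sqrt{\frac{1+\alpha}3}.
\]
We have $p=\cos^2\theta\,(\tan\theta-T_1)(\tan\theta-T_2)$, where $T_1<T_2$ are the roots of $T^2-\mu\alpha T+1+\alpha$, and $\mu>\mu_C$ is equivalent to $T_2>3T_1$. The singular point, at which $b=p=0$, is
\[
 P=(\theta_1,\phi_P),\qquad \theta_1=\arctan T_1,\qquad \phi_P=\sqrt{\csc\theta_1}.
\]

\subsection{Constraint-based method}

Dots denote derivatives with respect to time, and primes derivatives with respect to $\theta$. Define the functions of $\theta$
\[
 a=-\frac{p}{\sin\theta},\qquad k=a'-2c,\qquad g=\frac{\cos\theta}{\sin^2\theta}.
\]
At $\theta_1$ we have $c=\sec\theta_1$ and $p'=T_1-T_2$, so that
\[
 a(\theta_1)=0,\qquad a'(\theta_1)=\frac{T_2-T_1}{\sin\theta_1}>0,\qquad k(\theta_1)=\frac{T_2-3T_1}{\sin\theta_1}>0 .
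\]
The ratio $k(\theta_1)/a'(\theta_1)$ is the number $1-\xi$ in \eqref{eq:langer}. We measure the normal acceleration of the tip by
\begin{equation}\label{eq:z}
 z=\frac{b+pF}{\sin\theta}=\phi^2-\csc\theta-aF .
\end{equation}
Whatever the contact law, \eqref{eq:rod} gives
\begin{equation}\label{eq:zdot}
 \dot z=\phi\,(g-kF)-a\dot F .
\end{equation}
A rigid contact imposes $z=0$. Then $F=-b/p$ solves the linear equation $aF'+kF=g$.

\begin{proposition}\label{prop:ode}
For every smooth function $G$, the equation $aF'+kF=G$ has exactly one bounded solution near $\theta_1$, and this solution is smooth.
\end{proposition}

\begin{proof}
Put $x=\theta-\theta_1$. After division by $a/x$ and multiplication by a smooth integrating factor $J>0$, the equation reads $x(JF)'+\nu JF=\tilde G$, with $\tilde G$ smooth and $\nu=k(\theta_1)/a'(\theta_1)>0$. A smooth solution is $JF=\int_0^1s^{\nu-1}\tilde G(sx)\,ds$. On either side of $x=0$, any other solution differs from it by a multiple of $|x|^{-\nu}$.
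\end{proof}

Let $F_0$ be this solution for $G=g$, so that $F_0(\theta_1)=g/k>0$. The curve
\[
 \phi=\phi_0(\theta):=\sqrt{\csc\theta+aF_0}
\]
is the only solution curve of the rigid problem that passes through $P$ as a smooth graph over $\theta$. It is therefore the strong singular canard $\gamma^s$ of \cite{KH}.

\subsection{Compliance-based method}

Let $f$ be smooth, with $f(0,0)=0$, $\partial_1f(0,0)=-1$ and $\partial_2f(0,0)=-\delta<0$. For a contact of stiffness $\eps^{-2}$, put $\bar y=\eps^2y$ and $\dot{\bar y}=\eps w$. The compliant model is
\begin{equation}\label{eq:sf}
 \eps\dot y=w,\qquad \eps\dot w=b+pF=z\sin\theta,\qquad \dot\theta=\phi,\qquad \dot\phi=cF,
\end{equation}
where
\begin{equation}\label{eq:force}
 F=\eps^{-1}f(\eps y,\eps w)=-y-\delta w+\cO(\eps)
\end{equation}
if $y\le0$ and this expression is positive, and $F=0$ otherwise. This is the slow-fast system of \cite{KH}, written in the slow time. The rod \emph{lifts off} if it reaches $y=0$ with $w>0$.

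\subsection{Slow-fast analysis}

For $\eps=0$, system \eqref{eq:sf} has the critical manifold $y=b/p$, $w=0$, on the set where $-b/p>0$. We regard $\gamma^s$ as the curve $y=-F_0$, $w=0$, $\phi=\phi_0$ in phase space. The eigenvalues of the layer problem solve
\begin{equation}\label{eq:eig}
 \lambda^2=a\sin\theta\,(1+\delta\lambda).
\end{equation}
Near $P$, the part $S_a$ with $\theta<\theta_1$ is therefore an attracting focus, and the part $S_r$ with $\theta>\theta_1$ is a saddle. From now on $\lambda=\lambda(\theta)<0$ denotes the stable eigenvalue of $S_r$. The layer problem is linear, and the stable manifold of $S_r$ is $z\sin\theta=\lambda w$.

Fix $\Gamma>|\phi_0'(\theta_1)|$. For small $\chi>0$, put $\theta_\pm=\theta_1\pm\chi$ and
\[
 \mathcal U=\{(\theta,\phi):\ \theta_-\le\theta\le\theta_+,\ |\phi-\phi_P|\le\Gamma\chi\}.
\]
We take the compact parts of $S_a$ and $S_r$ over $\mathcal U$ on which $|\theta-\theta_1|\ge\chi_0$ and $-b/p\ge\chi_0$. Here $\chi_0\in(0,\chi)$ may be arbitrarily small, but is independent of $\eps$.

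We use Fenichel's theorem \cite{Fenichel,Jones} in the following form. These compact sets perturb to locally invariant manifolds $S_{a,\eps}$ and $S_{r,\eps}$, on which $(y,w)$ is a $C^4$ function of $(\theta,\phi,\eps)$, up to and including $\eps=0$. The local stable manifold of $S_r$ perturbs with the same smoothness to the stable manifold of $S_{r,\eps}$, which is thus of the form
\begin{equation}\label{eq:Ws}
 W^s(S_{r,\eps}):\qquad z\sin\theta=\lambda w+\eps\psi(\theta,\phi,w,\eps),\qquad \psi\in C^3 .
\end{equation}
These manifolds are not unique, and we allow any choice of them.

On a slow manifold, $\dot y$, $\ddot y$ and $\dddot y$ are $C^1$ functions of $(\theta,\phi,\eps)$. Since $w=\eps\dot y$ and $z\sin\theta=\eps^2\ddot y$, on $S_{a,\eps}$ and $S_{r,\eps}$ we have
\begin{equation}\label{eq:slow}
 w=\cO(\eps),\qquad z=\eps^2h_1(\theta,\phi,\eps),\qquad \dot z=\eps^2\phi\,h_2(\theta,\phi,\eps),
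\end{equation}
with $h_1,h_2\in C^1$. Evaluating $\ddot y$ along $\gamma^s$ gives
\begin{equation}\label{eq:z2}
 h_1(\theta,\phi_0(\theta),0)=z_2(\theta):=-\frac{\phi_0^2F_0''+cF_0F_0'}{\sin\theta}.
\end{equation}
Note that $z_2$ is smooth across $\theta_1$.

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose $\mu>\mu_C$, and fix a slip velocity $v_0>0$. For every sufficiently small $\chi>0$ and every choice of the slow manifolds, there are $\eps_0,\beta>0$ such that the following hold for $0<\eps\le\eps_0$.
\begin{enumerate}
\item[(a)] System \eqref{eq:sf} has a canard orbit $\gamma^s_\eps$, defined for $\theta_-\le\theta\le\theta_+$, that connects $S_{a,\eps}$ with $W^s(S_{r,\eps})$. The forward flow of $S_{a,\eps}$ meets $W^s(S_{r,\eps})$ transversally along it.
\item[(b)] The orbit $\gamma^s_\eps$ is $\cO(\eps)$-close to $\gamma^s$, in all variables and throughout $\mathcal U$.
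\item[(c)] Write $\phi=\phi_\eps(\theta)$ along $\gamma^s_\eps$. Start the rod at any point of $S_{a,\eps}$ with $v=v_0$, and let $d$ be the initial value of $\phi-\phi_\eps(\theta)$. Unless it first reaches $\theta=\theta_+$, the rod lifts off if $d>0$ and sticks if $d<0$. It can reach $\theta=\theta_+$ first only if $|d|<e^{-\beta/\eps}$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem~1 of \cite{KH}. The distance in (b) is $o(1)$ there, with the estimate $\cO(\eps^{\eta(7-2\xi)/24})$ for any $\eta<1$. The division of $S_{a,\eps}$ is made precise in \cite{KH} in terms of the faces through which orbits leave a box, with a reference to \cite{HK} for the sticking that follows. We follow the orbits until \eqref{eq:stick} holds with $v=0$, and recover the box version in Remark~\ref{rem:box}.
\end{remark}

\begin{remark}
The exponentially thin exception in (c) is also present in \cite{KH}. Some exception is unavoidable, because $\gamma^s_\eps$ reaches $\theta_+$, and hence so do all orbits close enough to it.
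\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We compare orbits with a reference curve (Section~\ref{sec:dev}) and estimate a quadratic form in the deviation (Section~\ref{sec:form}). With an approximate canard as the reference, this yields the true canard (Section~\ref{sec:shoot}). With the true canard as the reference, it yields the fate of all other orbits (Section~\ref{sec:fate}).

The letter $C$ denotes positive constants that may change from line to line and depend only on $\alpha,\mu,f,v_0$ and $\Gamma$. We choose $\chi$ small in terms of these constants, and then $\eps$ small. The constants in $\cO(\cdot)$ may depend on everything except $\eps$ and the initial point. On $[\theta_-,\theta_+]$ we have $|a|\le C\chi$, while $a'$, $k$, $g$, $c$, $q_-$, $-q_+$, $\sin\theta$ and $F_0$ all lie between $1/C$ and $C$.

\subsection{Deviation from a reference curve}\label{sec:dev}

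Put
\[
 A=-\partial_1f(\eps y,\eps w),\qquad B=-\partial_2f(\eps y,\eps w),\qquad \sigma=A\sin\theta,\qquad \tau=B\sin\theta .
\]
Fix a disc $\mathcal N$ about the origin such that $\frac12\le A\le2$ and $\frac\delta2\le B\le2\delta$ whenever $(\eps y,\eps w)\in\mathcal N$. In $\mathcal N$, formula \eqref{eq:force} gives
\begin{equation}\label{eq:F}
 F=-\bar Ay-\bar Bw,\qquad \eps\dot F=-Aw-\tau z,
\end{equation}
where $\bar A$ and $\bar B$ are averages of $A$ and $B$. At a first zero of $y$ we have $w\ge0$, and so $F\le0$ by \eqref{eq:F}. An orbit that starts with $y<0$ therefore keeps $y<0$, and obeys the smooth law \eqref{eq:force}, for as long as $F>0$.

Since $q_+=-\mu-c\sin\theta$, the quantity $v+\phi\sin\theta$ has derivative $-\mu F$. Also, $\phi$ is nondecreasing. So for an orbit that starts over $\mathcal U$ at $t=0$ with $v=v_0$, as long as $v\ge0$ and $\theta\le\theta_+$,
\begin{equation}\label{eq:impulse}
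 \phi_P-C\chi\le\phi\le\Phi,\qquad t\le C\chi,\qquad \int_0^tF\,dt\le C,
\end{equation}
where $\Phi=2(v_0+2\phi_P)/\sin\theta_1$. We work in the region
\[
 \mathcal D:\quad \theta_-\le\theta\le\theta_+,\quad \tfrac12\phi_P\le\phi\le\Phi,\quad 0\le F\le\eps^{-3/4},\quad |w|+|z|\le\eps^{-2/5},
\]
with $(\eps y,\eps w)\in\mathcal N$. By \eqref{eq:F}, $(\eps y,\eps w)\to0$ uniformly in $\mathcal D$. The large bounds in $\mathcal D$ are needed only to follow orbits until they stick.

A \emph{reference curve} is a pair of functions $(F_*,z_*)$ on $[\theta_-,\theta_+]$ such that
\begin{equation}\label{eq:ref}
\begin{gathered}
 z_*'=g-kF_*-aF_*',\\
 F_*-F_0,\ \ F_*'-F_0',\ \ z_*'=\cO(\eps),\qquad z_*=\cO(\eps^2),\qquad F_*''=\cO(1).
\end{gathered}
\end{equation}
By \eqref{eq:zdot}, the first line holds along every orbit in contact. Our first example is the \emph{approximate canard}
\begin{equation}\label{eq:approx}
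 F_*=F_0+\eps^2F_2,\qquad z_*=\eps^2z_2,
\end{equation}
where $F_2$ is the smooth solution of $aF_2'+kF_2=-z_2'$ given by Proposition~\ref{prop:ode}.

We measure the deviation of an orbit from a reference curve by
\[
 L=F_*(\theta)-F,\qquad V=\dot L=\phi F_*'-\dot F,\qquad Z=\frac{z-z_*(\theta)}\eps ,
\]
and we put
\[
 H=k\phi L+aV,\qquad N=|L|+|V|+|Z|,\qquad m=1+|w|+|z| .
\]
The second equation in \eqref{eq:F} becomes
\begin{equation}\label{eq:w}
 Aw=\eps V-\eps\phi F_*'-\tau z .
\end{equation}
Equation \eqref{eq:zdot} gives $\eps\dot Z=\dot z-\phi z_*'=H$. Differentiating \eqref{eq:w}, we obtain the system
\begin{equation}\label{eq:dev}
 \dot L=V,\qquad \eps\dot V=\sigma Z+\tau H+E,\qquad \eps\dot Z=H,
\end{equation}
where
\[
 E=\eps(\phi^2F_*''+cFF_*')+\sigma z_*/\eps+\tau\phi z_*'+R,\qquad R=\dot Aw+\dot\tau z .
\]
By the chain rule and \eqref{eq:sf}, $\dot A$ and $\dot B$ are linear forms in $(w,z)$, with coefficients that are smooth in $(\theta,\eps y,\eps w)$. Hence $|\dot\sigma|\le Cm$ in $\mathcal D$, and $R$ is the sum of $B\phi z\cos\theta$ and a quadratic form in $(w,z)$ with coefficients of the same kind.

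\begin{lemma}\label{lem:E}
At points of $\mathcal D$ the following hold.
\begin{enumerate}
\item[(i)] For the approximate canard, $E=\cO(\eps N+\eps^2)$ whenever $N\le1$.
\item[(ii)] If the reference curve is an orbit in $\mathcal D$, then $E=\cO(\eps mN)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $z=\cO(\eps N+\eps^2)$, and $w=\cO(\eps)$ by \eqref{eq:w}. Hence $A=1+\cO(\eps)$ and $R=\cO(\eps N+\eps^2)$. Moreover $F-F_0$ and, by \eqref{eq:z}, $\phi-\phi_0$ are $\cO(N+\eps^2)$. Up to the stated error, $E$ therefore equals $\eps(\phi_0^2F_0''+cF_0F_0'+z_2\sin\theta)$, which is zero by \eqref{eq:z2}.

(ii) By \eqref{eq:dev}, $E$ vanishes on the reference orbit. On that orbit $w,z=\cO(\eps)$. Let $\Delta$ denote the difference between the given point and the point of the reference orbit with the same $\theta$. Then $\Delta F=-L$ and $\Delta z=\eps Z$, so $\Delta\phi=\cO(N)$ by \eqref{eq:z}. The mean value theorem gives $|\Delta y|\le C(|L|+|\Delta w|)$, and so $|\Delta A|+|\Delta B|\le C\eps(|L|+|\Delta w|)$. Applying $\Delta$ to \eqref{eq:w} now gives $\Delta w=\cO(\eps N)$. The form of $R$ then shows that $\Delta R=\cO(\eps mN)$. Each remaining term of $E$ is a function of $\theta$ of size $\cO(\eps)$, multiplied by a factor that changes by $\cO(N)$.
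\end{proof}

\subsection{The quadratic form}\label{sec:form}

Define
\begin{equation}\label{eq:Q}
 Q=aV^2+2k\phi LV-KL^2-\sigma Z^2,\qquad K=\frac{\kappa}{\theta-\theta_1+2\chi}.
\end{equation}
This is the form in \eqref{eq:mammana}, with an extra term $-KL^2$ that makes the monotonicity strict. We have $\kappa/(3\chi)\le K\le\kappa/\chi$ and $\dot K=-\phi K^2/\kappa$. We fix the constant $\kappa>0$, independently of $\chi$, so small that in $\mathcal D$
\begin{equation}\label{eq:kappa}
 2\kappa\le\phi^2a',\qquad 2|a|K\le k^2\phi^2 .
\end{equation}
For $a\ne0$, completing the square gives
\begin{equation}\label{eq:Q2}
 Q=\frac{H^2}{a}-\Big(\frac{k^2\phi^2}{a}+K\Big)L^2-\sigma Z^2 .
\end{equation}

Put $n^2=V^2+L^2/\chi^2$ and $Q_-=\max\{-Q,0\}$. Since $2k\phi LV\le\frac12KL^2+C\chi V^2$, we have $Q+\frac12KL^2+\sigma Z^2\le C\chi V^2$. It follows that
\begin{equation}\label{eq:basic}
 Q\le C\chi V^2,\qquad N^2\le C(n^2+Q_-),
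\end{equation}
and that
\begin{equation}\label{eq:cone}
 Q>0\quad\Longrightarrow\quad V\ne0,\quad |L|\le C\chi|V|,\quad |Z|\le C\sqrt\chi\,|V| .
\end{equation}
If $Q>0$ and $a<0$, then \eqref{eq:Q} also shows that $LV>0$.

\begin{lemma}\label{lem:Q}
Let $r\ge0$. At points of $\mathcal D$ where $E=\cO(\eps mN+r)$, and where either $|L|\le1$ or $LV\ge0$, we have
\[
 \dot Q\ \ge\ \frac{\tau}{\eps}H^2+\frac{n^2}{C}-\cO\Big(mQ_-+\frac{r^2}\eps\Big).
\]
\end{lemma}

\begin{proof}
Differentiate \eqref{eq:Q} along \eqref{eq:dev}. Since $\partial Q/\partial V=2H$, the terms $\pm2\sigma HZ/\eps$ cancel, and we are left with
\begin{align*}
 \dot Q={}&\frac{2\tau}\eps H^2+\Big[\phi(a'+2k)V^2-2KLV+\frac{\phi K^2}{\kappa}L^2\Big]\\
 &+\frac2\eps HE+2(k'\phi^2+kcF)LV-\dot\sigma Z^2 .
\end{align*}
By \eqref{eq:kappa}, the bracket is at least $2k\phi V^2+\phi K^2L^2/(2\kappa)\ge n^2/C$. We estimate the three terms on the second line in turn, using $\eps m^2\le4\eps^{1/5}$.

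First,
\[
 \frac2\eps|HE|\le\frac{\tau}{2\eps}H^2+\frac{2E^2}{\tau\eps}\le\frac\tau{2\eps}H^2+\cO\Big(\eps^{1/5}N^2+\frac{r^2}\eps\Big).
\]
Next, either $F\le C$ or $kcFLV\ge0$. So the second term is at least $-C|LV|\ge-C\chi n^2$.

For the third term, we rewrite \eqref{eq:Q} as $\sigma Z^2=HV+k\phi LV-KL^2-Q$. This gives
\[
 |\dot\sigma|Z^2\le Cm\big(|HV|+|LV|+Q_-\big)\le\frac\tau{2\eps}H^2+C\eps^{1/5}V^2+Cm|LV|+CmQ_- .
\]
Here $m\le2+C\eps N$ by \eqref{eq:w}, and $\eps|L|\le\eps^{1/4}$. Hence $m|LV|\le2\chi n^2+C\eps^{1/4}N^2$.

Add the three estimates and use \eqref{eq:basic}. The errors $C\chi n^2$ and $\cO(\eps^{1/5}n^2)$ are absorbed by the bracket, and the lemma follows.
\end{proof}

\subsection{Shooting for the canard}\label{sec:shoot}

In this section the reference curve is the approximate canard \eqref{eq:approx}.

\begin{proposition}\label{prop:canard}
There is an orbit from $S_{a,\eps}\cap\{\theta=\theta_-\}$ to $W^s(S_{r,\eps})\cap\{\theta=\theta_+\}$ along which $N=\cO(\eps)$.
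\end{proposition}

\begin{proof}
Points with $N\le N_0:=\min\{1,F_0(\theta_1)/2\}$ lie in $\mathcal D$ and have $F>0$ and $m\le2$. At such points, Lemmas~\ref{lem:E}(i) and~\ref{lem:Q} give
\begin{equation}\label{eq:Qsmall}
 \dot Q\ge n^2/C-\cO(Q_-+\eps^3).
\end{equation}
By \eqref{eq:basic}, we can fix $M$, independent of $\eps$, so large that $\dot Q>0$ wherever $Q=M\eps^3$ and $N\le N_0$.

\smallskip
\emph{Step 1: the initial arc.} On either slow manifold, \eqref{eq:z} and \eqref{eq:slow} give $\phi^2-\phi_0^2=-aL+\cO(\eps^2)$. So by \eqref{eq:slow} and \eqref{eq:z2},
\begin{equation}\label{eq:ends}
 H=\cO(\eps^2),\qquad Z=\cO(\eps|L|+\eps^2)\qquad\text{on $S_{a,\eps}$ and $S_{r,\eps}$.}
\end{equation}
On the curve $S_{a,\eps}\cap\{\theta=\theta_-\}$, the coordinate $L$ is monotone and ranges over a fixed neighbourhood of $0$. There \eqref{eq:kappa}, \eqref{eq:Q2} and \eqref{eq:ends} give $Q\ge L^2-\cO(\eps^4)$, with $Q=\cO(\eps^4)$ at $L=0$. Hence this curve contains a closed arc $I$ around $L=0$ such that $Q<M\eps^3$ in its interior and $Q=M\eps^3$ at its ends. On $I$ we have $N=\cO(\eps^{3/2})$. At the two ends $L$ has opposite signs, and so does $V$, because $Q>0$ and $a<0$.

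\smallskip
\emph{Step 2: orbits stay close while $Q$ is small.} Follow an orbit from $I$, and stop it when $Q=M\eps^3$ or $\theta=\theta_+$. As long as $N\le N_0$, we can argue as follows. Inequality \eqref{eq:Qsmall} and Gronwall's lemma give $Q_-=\cO(\eps^3)$. Integrating \eqref{eq:Qsmall} gives $\int n^2\,dt=\cO(\eps^3)$, and so $\int N^2\,dt=\cO(\eps^3)$ by \eqref{eq:basic}. By \eqref{eq:dev} and Lemma~\ref{lem:E}(i), the derivative of $N^2$ is $\cO(N^2/\eps+\eps^3)$. One more integration yields
\[
 N=\cO(\eps).
\]
Thus $N$ never reaches $N_0$, and this bound holds until the orbit stops. Since $\dot Q>0$ on $Q=M\eps^3$, the stopping point depends continuously on the initial point.

\smallskip
\emph{Step 3: the two sides of the stable manifold.} In the section $\theta=\theta_+$, the manifold \eqref{eq:Ws} is the zero set of
\[
 \Xi=(z\sin\theta-\lambda w)/\eps-\psi .
\]
By \eqref{eq:z}, \eqref{eq:force}, \eqref{eq:w} and the implicit function theorem, $y$, $w/\eps$, $z/\eps$ and $\phi$ are smooth functions of $(L,V,Z,\eps)$ near the origin. So $\Xi$ is $C^3$ in these variables. For $\eps=0$, $\phi$ depends only on $L$, and \eqref{eq:w} and \eqref{eq:eig} give
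\[
 \Xi=(1+\delta\lambda)Z\sin\theta-\lambda V+\psi_1(L)=\frac{|\lambda|}a(H-\lambda Z)+\psi_2(L)
\]
for some functions $\psi_1,\psi_2$. Now $\Xi$ vanishes on $S_{r,\eps}$, where \eqref{eq:ends} holds. Letting $\eps\to0$ shows that $\psi_2=0$. Taking the point of $S_{r,\eps}$ with $L=0$, at which $N=\cO(\eps^2)$, shows that $\Xi=\cO(\eps^2)$ at $N=0$. Therefore
\begin{equation}\label{eq:Xi}
 \Xi=\frac{|\lambda|}a(H-\lambda Z)+\cO(\eps N+\eps^2).
\end{equation}

Suppose that a stopping point has both $\theta=\theta_+$ and $Q=M\eps^3$. Then \eqref{eq:Q2} gives
\[
 H^2\ge aM\eps^3+k^2\phi^2L^2+a\sigma Z^2 .
\]
In particular $|H|>k\phi|L|$, so $aV=H-k\phi L$ has the sign of $H$. By \eqref{eq:eig} we also have $\lambda^2Z^2\le(1+\delta\lambda)H^2/A$, where $0<1+\delta\lambda<1$ and $A=1+\cO(\eps)$. So the first term in \eqref{eq:Xi} has the sign of $H$ and is at least of order $\eps^{3/2}$, while the error is $\cO(\eps^2)$. Thus $\Xi$ and $V$ are nonzero and have the same sign at such a point.

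\smallskip
\emph{Step 4: connectedness.} Let $I_\pm$ consist of the points of $I$ whose stopping point satisfies either $Q=M\eps^3$ and $\pm V>0$, or $\theta=\theta_+$ and $\pm\Xi>0$. By Steps 2 and 3, the sets $I_+$ and $I_-$ are open in $I$ and disjoint. By Step 1, each contains an end of $I$. So some point of $I$ lies in neither. By \eqref{eq:cone}, its orbit does not stop on $Q=M\eps^3$. It therefore reaches $\theta=\theta_+$ with $\Xi=0$.
\end{proof}

We call this orbit $\gamma^s_\eps$. Along it, $L$, $V$, $Z$ and $H$ are $\cO(\eps)$, and $\dot V=\cO(1)$ by \eqref{eq:dev} and Lemma~\ref{lem:E}(i). Hence its own $F$ and $z$, as functions of $\theta$, satisfy \eqref{eq:ref}. In other words, $\gamma^s_\eps$ is itself a reference curve.

\subsection{Lift-off and sticking}\label{sec:fate}

From now on the reference curve is $\gamma^s_\eps$. Consider an orbit as in Theorem~\ref{thm:main}(c), with $d\ne0$. Its \emph{first phase} lasts until the first time $t_1$ at which
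\[
 \theta=\theta_+,\qquad F=0,\qquad v=0\qquad\text{or}\qquad z=-1 .
\]

\begin{proposition}\label{prop:cone}
During the first phase the orbit stays in $\mathcal D$, $Q$ is positive, and $L$ and $V$ have the sign of $d$. If the first phase lasts until $\theta=\theta_1+\chi/2$, then $|d|<e^{-\beta/\eps}$, with $\beta>0$ independent of $\eps$ and of the orbit.
\end{proposition}

\begin{proof}
By local invariance, $\gamma^s_\eps$ lies on $S_{a,\eps}$ at the initial value of $\theta$. So initially $Z=\cO(\eps d)$ and $H=\cO(\eps^2d)$ by \eqref{eq:slow}, while $\phi^2-\phi_\eps^2=-aL+\eps Z$ by \eqref{eq:z}. Since $a<0$, it follows that $L$ has the sign of $d$ and that $|L|\ge|d|/(C\chi)$. Then \eqref{eq:kappa} and \eqref{eq:Q2} give $Q\ge d^2$, and hence $LV>0$.

While the orbit is in $\mathcal D$ with $Q>0$ and $LV>0$, Lemmas~\ref{lem:E}(ii) and~\ref{lem:Q} give
\begin{equation}\label{eq:Qgrow}
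 \dot Q\ge\tau H^2/\eps .
\end{equation}
So $Q$ stays at least $d^2$, $V$ cannot vanish, and $|L|$ increases. Both conditions therefore persist while the orbit is in $\mathcal D$. By \eqref{eq:w} and \eqref{eq:cone},
\begin{equation}\label{eq:wV}
 |Aw-\eps V|+|z|\le C\sqrt\chi\,\eps|V|+C\eps .
\end{equation}

We now show that the orbit cannot leave $\mathcal D$ before $t_1$. If $d>0$, then $0\le F<F_*$, so \eqref{eq:rod} and \eqref{eq:z} give
\begin{equation}\label{eq:dpos}
 |\phi-\phi_P|+|z|+|v-v_0|\le C\chi .
\end{equation}
If $d<0$, then $V<0$ and $z\ge-1$. In both cases $zV\le|V|$. By \eqref{eq:sf} and \eqref{eq:w},
\[
 \frac{d}{dt}w^2=\frac{2\sin\theta}A\Big(zV-z\phi F_*'-\frac{\tau z^2}\eps\Big)\le C(|V|+1).
\]
Since $V=\dot L$ has constant sign, this integrates to $w^2\le C(1+|L|)$. Together with \eqref{eq:wV}, we obtain
\begin{equation}\label{eq:wL}
 |w|+|z|+\eps|V|\le C(1+|L|)^{1/2}.
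\end{equation}
Next, $\int|L|\,dt\le C$ by \eqref{eq:impulse}, and $|L|$ is increasing. Hence
\[
 \eps L^2=\eps L(0)^2+2\int_0^t\eps VL\,dt\le C(1+|L|)^{1/2}.
\]
So $|L|\le C\eps^{-2/3}$ and $|w|+|z|+\eps|V|\le C\eps^{-1/3}$. These bounds are stronger than those that define $\mathcal D$, and $\phi$ is controlled by \eqref{eq:impulse}. The orbit thus remains in $\mathcal D$ until $t_1$.

Finally, for $\theta>\theta_1$ we have $H^2\ge aQ$ by \eqref{eq:Q2}, and so $\dot Q\ge\tau aQ/\eps$ by \eqref{eq:Qgrow}. At $\theta=\theta_1+\chi/2$ this gives $Q\ge d^2e^{3\beta/\eps}$ for some $\beta>0$. But $Q\le C\chi V^2\le\eps^{-3}$, and the bound on $d$ follows.
\end{proof}

\begin{proposition}\label{prop:fate}
Within a time $\cO(\sqrt\eps)$ after $t_1$, the rod reaches $\theta=\theta_+$, or else it lifts off (if $d>0$) or sticks (if $d<0$).
\end{proposition}

\begin{proof}
We may assume that $\theta=\theta_+$ is not reached during the motions described below.

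\smallskip
\emph{Lift-off.} Let $d>0$. By \eqref{eq:dpos}, the first phase ends with $F=0$. Then $L=F_*\ge1/C$, so $V\ge1/(C\chi)$ by \eqref{eq:cone}. Put $w_1=w(t_1)$. At time $t_1$, \eqref{eq:wV} and \eqref{eq:F} give
\[
 w_1\ge\frac{\eps}{C\chi},\qquad |b|=|z|\sin\theta\le C\sqrt\chi\,w_1,\qquad -4\delta w_1\le y<0 .
\]
Solve the equations with $F=0$ for a further time $8\delta\eps$. Since $|\dot b|\le C$, the bound on $b$ persists with a larger constant. Since $\eps\dot w=b$, we then have $w\ge w_1/2$. Moreover, $\frac{d}{dt}f(\eps y,\eps w)=-Aw-Bb<0$, so the force does remain zero and this is the true motion. As $\eps\dot y\ge w_1/2$, the tip reaches $y=0$ within this time, with $w>0$ and $v>0$.

\smallskip
\emph{Sticking.} Let $d<0$. Then $F>F_*>0$, so the first phase ends with $v=0$ or $z=-1$.

Suppose that it ends with $z=-1$ and $v>0$. By \eqref{eq:z} and \eqref{eq:impulse}, $aF\ge1-C\chi$. Thus $a>0$ and $F\ge1/(C\chi)$, and so $w<0$ by \eqref{eq:cone} and \eqref{eq:wV}. The inequalities
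\[
 z\le-1,\qquad w<0,\qquad F\ge F(t_1)
\]
now persist while $v>0$ and $(\eps y,\eps w)\in\mathcal N$. Indeed, by \eqref{eq:F}, \eqref{eq:zdot} and \eqref{eq:sf}, they imply
\[
 \eps\dot F\ge\tau,\qquad \dot z<0,\qquad \dot w<0 .
\]
In this second phase, $|z|\le C\chi(1+F)$ by \eqref{eq:z}, and $|y|\le2F$ by \eqref{eq:F}. Integrating $\eps\dot w=z\sin\theta$ with the help of \eqref{eq:impulse} gives $|\eps w|\le C\chi$. Then $\frac d{dt}(\eps y)^2=2\eps wy\le C\chi F$ gives $(\eps y)^2\le C\chi$. So $(\eps y,\eps w)$ cannot leave $\mathcal N$. Since $F\ge(t-t_1)/(C\eps)$, the bound on $\int F\,dt$ in \eqref{eq:impulse} forces $v$ to vanish within a time $C\sqrt\eps$.

In either case there is a first time $t_2$ at which $v=0$. Now $F-F_*$ increases in the first phase, and $F$ increases in the second. So $F\le F(t_2)+C$ on $[0,t_2]$, and
\[
 v_0=\int_0^{t_2}(\phi^2\cos\theta-q_+F)\,dt\le C\chi\,\big(1+F(t_2)\big).
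\]
For small $\chi$, the force $F(t_2)$ is therefore so large that \eqref{eq:stick} holds.
\end{proof}

\subsection{Combining the results to prove Theorem~\ref{thm:main}}

Proposition~\ref{prop:canard} provides the connection in (a). Along it, $F=F_0+\cO(\eps)$ and $z=\cO(\eps^2)$. Equations \eqref{eq:w}, \eqref{eq:force} and \eqref{eq:z} then give $w=\cO(\eps)$, $y=-F_0+\cO(\eps)$ and $\phi=\phi_0+\cO(\eps)$. This proves (b).

The first claim in (c) is Proposition~\ref{prop:fate}. If the rod reaches $\theta_+$ before it lifts off or sticks, the same proposition shows that its first phase lasts beyond $\theta_1+\chi/2$. Then $|d|<e^{-\beta/\eps}$ by Proposition~\ref{prop:cone}.

It remains to check transversality, which we do in the section $\theta=\theta_+$. Letting $d\to0$ in Proposition~\ref{prop:cone} shows that the tangent vector to the forward flow of $S_{a,\eps}$ at $\gamma^s_\eps$ satisfies $Q\ge0$. By Step~3 of the proof of Proposition~\ref{prop:canard}, the tangent plane of $W^s(S_{r,\eps})$ tends to the plane $H=\lambda Z$ as $\eps\to0$. On that plane, by \eqref{eq:Q2} and \eqref{eq:eig}, $Q$ tends to the negative definite form
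\[
 \delta\lambda Z^2\sin\theta-\Big(\frac{k^2\phi^2}a+K\Big)L^2 .
\]
So for small $\eps$ the tangent vector does not lie in the tangent plane. This completes the proof. \qed

\begin{remark}\label{rem:box}
The box in \cite{KH} has $-C_0\le y\le0$ for a large constant $C_0$. Take $\chi$ small in terms of $C_0$. In the first phase, \eqref{eq:F} and \eqref{eq:wL} show that $F$ and $w$ are bounded while $y$ is, and that $|y|\le C(1+|L|)$. An orbit with $d>0$ therefore never reaches $y=-C_0$, and it lifts off through $y=0$ with $w>0$. On an orbit that sticks, $F$ reaches $1/(C\chi)$ during the first phase, so $y$ passes $-C_0$. At that moment $|L|$ is large, and hence $w<0$ by \eqref{eq:cone} and \eqref{eq:wV}. These are the exits described in \cite{KH}. It is also noted there that orbits on $S_{a,\eps}$ do not twist around the canard. Here this appears as the strict monotonicity of $F-F_*$ during the first phase.
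\end{remark}

\section{Discussion and Conclusions}\label{sec:discussion}

We have reproved the theorem of Kristiansen and Hogan \cite{KH} from one differential inequality, Lemma~\ref{lem:Q}. The fast oscillations before $P$ are the main obstacle for blowup, because they have to be averaged out. Here they never need to be resolved: their contribution to $\dot Q$ is the pair of terms $\pm2\sigma HZ/\eps$, which cancel exactly. Since the same form works on the whole interval $[\theta_-,\theta_+]$, there is no inner region and no matching.

The two hypotheses have clear roles. The condition $\mu>\mu_C$ says that $k>0$ at $P$. This gives $\gamma^s$ a positive contact force, and it is the source of the strict monotonicity of $Q$. The condition $\delta>0$ supplies the term $\tau H^2/\eps$, which absorbs the nonlinearity and drives the exponential separation after $P$.

The weak canards found formally in \cite{NVC} for other rigid bodies correspond to $k<0$. The argument does not cover them. In that case the side on which orbits lift off is predicted to switch whenever $\xi$ passes through an integer, so a single cone of the present kind cannot be expected to suffice.

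\end{document}
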